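\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Perturbed Utility, Regularity, and Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a representation theorem for regularity \citep{block} that assumes no functional form. A stochastic choice function is strictly regular if and only if it maximizes a concave utility over lotteries under which the alternatives are strict gross substitutes at all prices. It is regular if and only if it is a limit of such choices. The representation is exact for every regular function without accidental ties, zero probabilities included, and an example shows that this qualification is needed. We then characterize jointly the choices and the menu values of the model, and draw the consequences for choice overload. The proof combines signed random utility with Ramsey's theorem.
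\end{abstract}

\maketitle

\section{Introduction}

A decision-maker faces a menu and picks the lottery over it that maximizes a concave utility. She regards the alternatives as gross substitutes: if one of them were subsidized, she would not choose any other more often. We call this the Gross Substitutes Model [GSM]. It contains the model of \citet{luce}, but it imposes neither a functional form nor a ranking of the alternatives. In this paper, we show that it is a behavioral foundation for regularity.

Regularity \citep{block} requires that enlarging a menu never raises the probability of an alternative that was already available. Many models imply it, and its violations are the usual evidence for context effects and choice overload. Yet, as \citet{caliari} stress, the property has lacked a convincing behavioral interpretation. They characterize it within a two-stage logit model. The general question remains: which optimizing behavior has regularity as its \emph{only} implication?

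We begin with a motivating observation: concavity alone places no restriction on positive choice probabilities [Proposition \ref{prop:any}]. Gross substitutes does imply regularity, because removing an alternative amounts to taxing it prohibitively. One would expect it to imply much more. It is a cardinal condition, it must hold at a continuum of unobserved prices, and all the price responses must derive from a single utility function.

Our two main theorems show that it implies no further inequality. First, every regular stochastic choice function is a GSM, provided that the regularity inequalities hold with equality only where its zeros force them to [Theorem \ref{thm:exist}]. Second, strict regularity is equivalent to strict gross substitutes, and regularity is equivalent to being a limit of GSMs [Theorem \ref{thm:char}]. Limits cannot be avoided: there is a regular uniform rule on seven alternatives that is not a GSM [Theorem \ref{thm:ties}].

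The proof builds the utility from a population of utility maximizers, some with negative weight, whose aggregate demand satisfies gross substitutes. Using Ramsey's theorem, we show that every linear restriction such populations place on menu choices comes from one ordinal requirement: choices from two nested menus must have a non-negative joint distribution. We then show that regularity is enough to meet this requirement for all nested pairs at once.

We apply the results to welfare. Choices and menu values come from a common strict GSM if and only if the choices are strictly regular and the values are strictly increasing with strictly diminishing returns [Theorem \ref{thm:welfare}]. Hence, for a decision-maker who randomizes optimally, what a violation of regularity reveals is complementarity. Reading it as choice overload takes further assumptions. Appendix \ref{app:further} gives corollaries for binary choice and for the choice rules of matching theory.

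\subsection{Related Literature}

Random utility is characterized by the full system of Block--Marschak inequalities \citep{falmagne}, which is stronger than regularity when there are four or more alternatives. Allowing negative weights on rankings removes all restrictions \citep{saito,dogan}. The earlier representation of all regular functions that we know of is due to \citet{mcclellon}, who replaces the probability over rankings with a capacity. Ours is instead the solution of an ordinary concave program, so it comes with a demand system and a welfare measure. \citet{sprumont} determines the implications of regularity for binary menus. \citet{caliari}, our starting point, connect regularity to path independence and to a cardinality condition within their General Threshold-Luce Model. Our theorems need no logit structure.

Choice as the maximization of a non-linear utility over lotteries goes back to \citet{machina}; see also \citet{hofbauer} and \citet{allen}. \citet{fudenberg} characterize the additively separable case, which implies regularity along with other restrictions. In \citet{cerreia}, the alternatives are themselves lotteries, and a strict wish to mix them reflects a complementarity that leads to violations of regularity. The closest framework is that of \citet{feng17,feng18}. They develop the duality between perturbed utilities and value functions, of which our Lemma \ref{lem:dual} is a version, and they study substitutability in that setting. Thus the model is not new. Our contribution is to determine what it implies when menus vary and prices do not.

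Gross substitutes \citep{kelso} is central to matching and auction theory. With indivisible goods it implies path independence and the law of aggregate demand \citep{hatfield}. \citet{yokote} show that the converse fails, and they characterize these two properties by ordinal notions of concavity. Theorem \ref{thm:ties} is an analog of their counterexample for lotteries. Theorem \ref{thm:exist} shows that, for lotteries, every such failure depends on exact ties.

Finally, we borrow three tools. Describing substitutes by positive and negative unit-demand bids, subject to a validity condition, comes from the product-mix auction \citep{bgkl,baldwin}. Using Ramsey's theorem to reduce cardinal rules to ordinal ones is a technique from complexity theory \citep{moran}. Our treatment of zero probabilities uses the closure operator of a path-independent correspondence \citep{koshevoy}.

\section{Preliminaries}

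Let $X$ be a set of $n\ge2$ alternatives. A menu is a non-empty subset of $X$. We write $\Delta(A)\subseteq\R^X$ for the probability vectors that vanish outside $A$, $\one_A$ for the indicator vector of $A$, and $e_x$ for $\one_{\{x\}}$. A stochastic choice function $p$ assigns to each menu $A$ a vector $p(A)\in\Delta(A)$, with coordinates $p(x,A)$. Its support is $c(A)=\{x:p(x,A)>0\}$, and $p$ is positive if $c(A)=A$ for all $A$. The uniform function is $U(A)=\one_A/|A|$.

\subsection{Perturbed utility}

A \emph{perturbed utility} is a continuous, strictly concave function $V:\Delta(X)\to\R$. Given subsidies $v\in\R^X$, whose negative entries are prices, let
\[
W_A(v)=\max_{q\in\Delta(A)}\{V(q)+v\cdot q\},
\]
and let $q(v,A)$ be the unique maximizer. We call $q$ the demand and $(W_A)$ the value functions. The subgradients of the convex function $W_A$ are the maximizers, so $W_A$ is continuously differentiable with $\nabla W_A(v)=q(v,A)$. We say that $V$ \emph{represents} $p$ if $p(A)=q(0,A)$ for all $A$. For example, $V(q)=\sum_x q_x\log(u(x)/q_x)$ represents the Luce model with weights $u$.

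\begin{lemma}\label{lem:tax}
If $A\subseteq B$ are menus, then as $t\to\infty$,
\[
W_B(v-t\one_{B\setminus A})\to W_A(v)\qquad\text{and}\qquad q(v-t\one_{B\setminus A},B)\to q(v,A).
\]
The first limit holds for every continuous $V$.
\end{lemma}

\begin{proof}
Let $q^t$ be a maximizer at $v-t\one_{B\setminus A}$ in $B$. Then
\[
W_A(v)\le W_B(v-t\one_{B\setminus A})=V(q^t)+v\cdot q^t-t\,\one_{B\setminus A}\cdot q^t\le V(q^t)+v\cdot q^t .
\]
Since $V$ is bounded, $\one_{B\setminus A}\cdot q^t\to0$. So every limit point of $q^t$ lies in $\Delta(A)$ and, by the display, attains $W_A(v)$. Both claims follow.
\end{proof}

\subsection{Regularity and the need for a substitutes condition}

\begin{definition}[Regularity]
$p$ is \emph{regular} if $p(x,A)\ge p(x,B)$ whenever $x\in A\subseteq B$. It is \emph{strictly regular} if these inequalities are strict whenever $A\ne B$.
\end{definition}

A strictly regular function is positive, because $p(y,B)=\sum_{x\in B\setminus\{y\}}[p(x,B\setminus\{y\})-p(x,B)]$ when $y\in B$ and $|B|\ge2$. If a regular function has zeros, some equalities are forced. Indeed, for $A\subseteq B$,
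\begin{align}
c(B)\cap A&\subseteq c(A),\label{eq:alpha}\\
c(B)\subseteq A\ &\Longrightarrow\ p(A)=p(B).\label{eq:outcast}
\end{align}
The first is Sen's property $\alpha$. The second holds because $p(A)\ge p(B)$ on $A$ and both vectors sum to one there. The next definition excludes all other equalities.

\begin{definition}[Tie-free]
A regular $p$ is \emph{tie-free} if $p(x,A)>p(x,B)$ whenever $A\subseteq B$, $x\in c(A)$, and $c(B)\not\subseteq A$.
\end{definition}

The following elementary observation shows that optimal randomization does not, on its own, explain regularity.

\begin{proposition}\label{prop:any}
Every positive stochastic choice function is represented by a perturbed utility.
\end{proposition}

\begin{proof}
The function $m_A(q)=\min_{x\in A}q_x/p(x,A)$ is concave and Lipschitz, and it vanishes on $\Delta(B)$ unless $A\subseteq B$. For $q\in\Delta(A)$,
\[
m_A(p(A))-m_A(q)\ge\max_{x\in A}\,[p(x,A)-q_x]\ge\|p(A)-q\|_1/(2n).
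\]
Let $V(q)=\sum_A K^{|A|}m_A(q)-\sum_xq_x^2$ with $K\ge1$. On $\Delta(A)$, the function $V-K^{|A|}m_A$ has Lipschitz constant at most $CK^{|A|-1}$ in the norm $\|\cdot\|_1$, where $C$ does not depend on $K$ or $A$. If $K>2nC$, then $V$ represents $p$.
\end{proof}

\section{The Gross Substitutes Model}

\begin{definition}[Gross substitutes]
A perturbed utility satisfies \emph{gross substitutes} if, for every menu $A$ and all distinct $x,y\in A$, the demand $q_x(v,A)$ is non-increasing in $v_y$ throughout $\R^X$. It satisfies \emph{strict gross substitutes} if this demand is strictly decreasing in $v_y$. We call $p$ a (strict) GSM if it is represented by a perturbed utility that satisfies (strict) gross substitutes.
\end{definition}

By Lemma \ref{lem:tax}, gross substitutes implies
\begin{equation}\label{eq:regv}
q_x(v,A)\ge q_x(v,B)\qquad\text{for all $v$ and all }x\in A\subsetneq B,
\end{equation}
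and strict gross substitutes makes the inequality strict. So GSMs are regular, and strict GSMs are strictly regular. For the converse, it is easier to construct the value functions than the utility.

\begin{lemma}\label{lem:dual}
Continuously differentiable functions $W_A:\R^X\to\R$, one for each menu, are the value functions of a perturbed utility satisfying (strict) gross substitutes if and only if, for all $A$:
\begin{enumerate}
\item[(W1)] $W_A(v+t\one_X)=W_A(v)+t$ for all $v,t$, and $W_A(v)-\max_{x\in A}v_x$ is bounded;
\item[(W2)] $W_A(v)=\lim_{t\to\infty}W_X(v-t\one_{X\setminus A})$ for all $v$;
\item[(W3)] $\partial_xW_A$ is non-increasing (strictly decreasing) in $v_y$ for distinct $x,y\in A$.
\end{enumerate}
\end{lemma}

The proof is standard convex duality and is given in Appendix \ref{app:omitted}. Conditions (W1)--(W3) are preserved by convex combinations and by the rescaling $W_A\mapsto sW_A(\cdot/s)$ with $s>0$. A convex combination is strict as soon as it gives positive weight to a strict family.

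\subsection{The existence of a representation}

\begin{theorem}\label{thm:exist}
Every GSM is regular. Conversely, every regular and tie-free stochastic choice function is a GSM.
\end{theorem}

Only the converse remains to be shown. We first produce a convex family of GSMs [Lemma \ref{lem:pop}]. We then describe the linear inequalities that hold on this family [Lemma \ref{lem:ramsey}] and show that they all follow from regularity [Lemma \ref{lem:couple}].

\subsubsection{Signed populations}

A \emph{type} is a vector of utilities $\eps\in\R^X$. A \emph{signed population} is a finitely supported function $\mu:\R^X\to\R$ whose values sum to one. A \emph{test set} is a set of types of the form
\begin{equation}\label{eq:test}
\{\eps:\ \eps_x=a,\ \eps_y=b,\ \eps_z\le\tau_z\text{ for all }z\ne x,y\},
\end{equation}
where $x\neq y$, $a,b\in\R$, and $\tau_z\in\R\cup\{+\infty\}$. We call $\mu$ \emph{admissible} if it gives non-negative mass to every test set.

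\begin{lemma}\label{lem:pop}
Let $\mu$ be admissible, let $s>0$, and let $\xi$ be uniform on $[0,s]^X$. The functions
\[
W_A(v)=\sum_\eps\mu(\eps)\,\mathbb E\max_{x\in A}\,(v_x+\eps_x+\xi_x)
\]
are the value functions of a perturbed utility satisfying gross substitutes.
\end{lemma}

\begin{proof}
Conditions (W1) and (W2) hold because $\mu$ has finite support and total mass one, and $\xi$ is bounded. At each $v$, ties have probability zero. Hence $W_A$ is continuously differentiable, and $\partial_xW_A(v)$ is the expected $\mu$-mass of the types for which $x$ attains the maximum in $A$.

Take distinct $x,y\in A$ and $\delta>0$. Then $\partial_xW_A(v)-\partial_xW_A(v+\delta e_y)$ is the expected $\mu$-mass of the types satisfying
\begin{gather*}
0<(v_x+\eps_x+\xi_x)-(v_y+\eps_y+\xi_y)<\delta,\\
\eps_z\le \eps_x+v_x+\xi_x-v_z-\xi_z\quad\text{for all }z\in A\setminus\{x,y\}.
\end{gather*}
Fix $\xi$ and partition these types by the value of $(\eps_x,\eps_y)$. Each part is a test set, so the total mass is non-negative. This gives (W3), and Lemma \ref{lem:dual} applies.
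\end{proof}

\subsubsection{From cardinal to ordinal restrictions}

A \emph{ranking} $\sigma$ is a linear order on $X$, and $\sigma(A)$ denotes its top element in $A$. A type $\eps$ with distinct coordinates induces a ranking $\sigma_\eps$, with higher utilities ranked higher. Given a non-empty set $\Sigma$ of rankings and an integer $N\ge n$, let
\[
\Omega_N=\{\eps\in\{1,\dots,N\}^X:\ \eps\text{ has distinct coordinates and }\sigma_\eps\in\Sigma\}.
\]
A \emph{nested event} is a set of the form
\[
E(y,S;x,T)=\{\sigma\in\Sigma:\ \sigma(S)=y,\ \sigma(T)=x\},\qquad x\in T\subseteq S,\quad y\in S\setminus T.
\]

\begin{lemma}\label{lem:ramsey}
Let $\ell:\Sigma\to\R$. Suppose that $\sum_\eps\mu(\eps)\ell(\sigma_\eps)\ge0$ for every $N\ge n$ and every admissible $\mu$ supported on $\Omega_N$. Then $\ell$ is a non-negative linear combination of indicators of nested events.
\end{lemma}

\begin{proof}
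Point masses are admissible, so $\ell\ge0$. Let $M=\max\ell$ and fix a positive integer $k$. We approximate $\ell$ within $n^2(1+nM)/k$ by a combination of the required form. This suffices, because a finitely generated cone is closed.

\medskip\noindent\emph{Step 1: a decomposition on each grid.}
Fix $N$. Consider the cone of all $\mu\in\R^{\Omega_N}$ that give non-negative mass to every test set. It is defined by finitely many inequalities. Each member has non-negative total mass: in \eqref{eq:test}, fix $x,y$, set every $\tau_z=+\infty$, and sum over $a,b$. After adding an arbitrarily small point mass, each member is therefore a positive multiple of an admissible population. So $\sum_\eps\mu(\eps)\ell(\sigma_\eps)\ge0$ on the whole cone.

By Farkas' lemma, $\eps\mapsto\ell(\sigma_\eps)$ is a non-negative combination of indicators of test sets on $\Omega_N$. Test sets with $a=b$ miss $\Omega_N$, and in the others we may name $x$ and $y$ so that $a<b$. Grouping terms by the ordered pair $(x,y)$,
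\begin{equation}\label{eq:farkas}
\ell(\sigma_\eps)=\sum_{x\ne y}g_{xy}(\eps)\qquad\text{for all }\eps\in\Omega_N,
\end{equation}
where $g_{xy}$ is a finite non-negative combination of indicators of sets \eqref{eq:test} with $a<b$. In particular, $0\le g_{xy}\le M$ on $\Omega_N$.

\medskip\noindent\emph{Step 2: a subgrid on which the decomposition is almost ordinal.}
An $n$-element set $J\subseteq\{1,\dots,N\}$ and a ranking $\sigma\in\Sigma$ determine a unique type $\eps(J,\sigma)\in\Omega_N$ with set of coordinates $J$ and ranking $\sigma$. Color $J$ by the list of integers $\lfloor k\,g_{xy}(\eps(J,\sigma))\rfloor$, indexed by $x$, $y$, and $\sigma$. The number of colors is bounded independently of $N$. By Ramsey's theorem \citep{ramsey}, if $N$ is large enough, there is a set $H\subseteq\{1,\dots,N\}$ of size $3kn+2$ whose $n$-element subsets all have the same color. Fix such $N$ and $H$. Then, for all $x\ne y$,
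\begin{equation}\label{eq:homog}
|g_{xy}(\eps)-g_{xy}(\eps')|\le1/k\quad\text{whenever }\eps,\eps'\in\Omega_N\cap H^X\text{ and }\sigma_\eps=\sigma_{\eps'}.
\end{equation}

\medskip\noindent\emph{Step 3: averaging out the thresholds.}
Split $H$, in increasing order, as
\[
D^-_1<\dots<D^-_k<a<D^0_1<\dots<D^0_k<b<D^+_1<\dots<D^+_k,
\]
where $a$ and $b$ are single numbers and each block $D$ has $n$ elements. Fix $x\ne y$. On the types in $\Omega_N$ with $\eps_x=a$ and $\eps_y=b$, we have
\[
g_{xy}(\eps)=\sum_\tau\lambda(\tau)\,\one\{\eps\le\tau\}.
\]
Here the sum is finite, $\lambda\ge0$, and $\eps\le\tau$ means $\eps_z\le\tau_z$ for all $z\ne x,y$.

For $\sigma\in\Sigma$ that ranks $y$ above $x$, and for $1\le j\le k$, define a type $\eps^{\sigma,j}$ with ranking $\sigma$ as follows. It gives $a$ to $x$ and $b$ to $y$. The alternatives below $x$ receive the smallest elements of $D^-_j$, those between $x$ and $y$ the smallest elements of $D^0_j$, and those above $y$ the smallest elements of $D^+_j$. Note that $\eps^{\sigma,1}\le\eps^{\sigma,j}$ in every coordinate.

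Say that $\tau$ \emph{cuts} $j$ if $\min D\le\tau_z<\max D$ for some $z$ and some $D\in\{D_j^-,D_j^0,D_j^+\}$. Each coordinate of $\tau$ does this for at most one block, so $\tau$ cuts at most $n$ indices.

Suppose that $\tau$ does not cut $j$. For each $z\ne x,y$, either $0$, $1$, $2$, or $3$ of the blocks with index $j$ lie weakly below $\tau_z$, and the rest lie strictly above it. Accordingly, the condition $\eps^{\sigma,j}_z\le\tau_z$ holds never, exactly when $z$ is below $x$, exactly when $z$ is below $y$, or always. Therefore the set
\[
E_{\tau,j}=\{\sigma\in\Sigma:\ \sigma\text{ ranks $y$ above $x$, and }\eps^{\sigma,j}\le\tau\}
\]
is empty if some $z$ is of the first kind. Otherwise it is the nested event $E(y,S;x,T)$, where $T$ consists of $x$ and the alternatives of the second kind, and $S$ consists of $T$, $y$, and the alternatives of the third kind. Thus
\[
f_{xy}=\frac1k\sum_\tau\lambda(\tau)\sum_{j\text{ not cut by }\tau}\one_{E_{\tau,j}}
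\]
is a non-negative combination of indicators of nested events. If $\sigma$ ranks $y$ above $x$, then
\begin{align*}
0\le\frac1k\sum_{j=1}^kg_{xy}(\eps^{\sigma,j})-f_{xy}(\sigma)
&=\frac1k\sum_\tau\lambda(\tau)\sum_{j\text{ cut by }\tau}\one\{\eps^{\sigma,j}\le\tau\}\\
&\le\frac nk\sum_\tau\lambda(\tau)\,\one\{\eps^{\sigma,1}\le\tau\}
=\frac nk\,g_{xy}(\eps^{\sigma,1})\le\frac{nM}k .
\end{align*}
Now take any $\sigma\in\Sigma$ and a type $\eps\in\Omega_N\cap H^X$ with ranking $\sigma$. If $y$ is above $x$, the display and \eqref{eq:homog} give $|g_{xy}(\eps)-f_{xy}(\sigma)|\le(1+nM)/k$. If $x$ is above $y$, both terms vanish. Summing over ordered pairs and using \eqref{eq:farkas},
\[
\Big|\ell(\sigma)-\sum_{x\ne y}f_{xy}(\sigma)\Big|\le n^2(1+nM)/k.\qedhere
\]
\end{proof}

\subsubsection{Joint choices from nested menus}

Fix a regular $p$ with support $c$. Define the \emph{closure} of a menu by
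\[
\overline A=A\cup\{y: y\notin c(A\cup\{y\})\},
\]
and call $A$ \emph{closed} if $\overline A=A$. From now on, $\Sigma$ is the set of rankings with $\sigma(A)\in c(A)$ for all $A$. When $p$ is positive, every menu is closed and $\Sigma$ contains every ranking.

\begin{lemma}\label{lem:closure}
Let $A\subseteq B$ be menus. Then $c(B)\subseteq A$ if and only if $B\subseteq\overline A$. Moreover, $\overline A$ is closed and $\overline A\subseteq\overline B$.
\end{lemma}

\begin{proof}
If $y\in c(B)\setminus A$, then \eqref{eq:alpha} gives $y\in c(A\cup\{y\})$, so $B\not\subseteq\overline A$. If $c(B)\subseteq A$ and $y\in B\setminus A$, then \eqref{eq:outcast} gives $c(A\cup\{y\})=c(B)$, so $y\in\overline A$. This proves the equivalence. Let $C$ be the closure of $\overline A$. The equivalence and \eqref{eq:outcast} give $c(C)=c(\overline A)\subseteq A$, hence $C\subseteq\overline A$. Finally, if $y\in\overline A\setminus B$, then $y\notin c(B\cup\{y\})$ by \eqref{eq:alpha}, so $y\in\overline B$.
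\end{proof}

We use two consequences. First, $p(A)=p(\overline A)$, and $\sigma(A)=\sigma(\overline A)$ for all $\sigma\in\Sigma$. Second, start from $X$ and repeatedly delete from the current set $S$ an element of $c(S)$. By \eqref{eq:alpha}, the order of deletion, read from best to worst, is a ranking in $\Sigma$. If $T\subsetneq S$ is closed, then $c(S)\setminus T\ne\emptyset$. So the deletions can be steered through any closed subset of the current set.

Let $\mathcal P$ be the affine space of real arrays $r=(r(x,A))$ such that, for every menu $A$, the vector $r(A)$ vanishes outside $c(A)$, sums to one, and equals $r(\overline A)$. Let $\mathcal R$ be the set of regular stochastic choice functions in $\mathcal P$. Then $\mathcal R$ contains $p$, as well as the functions $p_\sigma(A)=e_{\sigma(A)}$ for $\sigma\in\Sigma$.

\begin{lemma}\label{lem:couple}
For every $r\in\mathcal R$ there is $\nu:\Sigma\to\R$, with total mass one, such that $r=\sum_\sigma\nu(\sigma)p_\sigma$ and $\nu(E)\ge0$ for every nested event $E$.
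\end{lemma}

\begin{proof}
\emph{Step 1: single menus.}
Let $S$ be closed and let $x,x'\in c(S)$ be distinct. Steer the deletions to $S$, delete $x$ and $x'$ in either order, as \eqref{eq:alpha} permits, and finish in a common way. This gives $\sigma,\sigma'\in\Sigma$ such that $p_\sigma(A)-p_{\sigma'}(A)$ equals $e_x-e_{x'}$ if $\{x,x'\}\subseteq A\subseteq S$, and zero otherwise.

Start from any point mass $\nu$ on $\Sigma$ and go through the closed menus in order of decreasing size. At $S$, the error $r(S)-\sum_\sigma\nu(\sigma)p_\sigma(S)$ is supported on $c(S)$ and sums to zero. It can thus be removed by transferring mass within pairs $\sigma,\sigma'$ as above, and this does not disturb the menus already treated. At the end, $r=\sum_\sigma\nu(\sigma)p_\sigma$ on closed menus, and hence on all menus.

\medskip\noindent\emph{Step 2: pairs of menus.}
For closed menus $T\subsetneq S$, consider the matrix
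\[
\Gamma_{S,T}(y,x)=\nu\big(E(y,S;x,T)\big),\qquad y\in c(S)\setminus T,\quad x\in c(T).
\]
Row $y$ sums to $r(y,S)\ge0$. If $\sigma(T)=x$, then $\sigma(S)$ is either $x$ or an element of $c(S)\setminus T$. So column $x$ sums to $r(x,T)-r(x,S)$, which is non-negative \emph{by regularity}. Hence some non-negative matrix has the same margins: take the product of the margins divided by their common total, or zero if that total is zero. Its difference from $\Gamma_{S,T}$ has zero margins. It is therefore a linear combination of matrices $(e_y-e_{y'})(e_x-e_{x'})^{\top}$, with distinct $y,y'\in c(S)\setminus T$ and distinct $x,x'\in c(T)$.

To realize such a matrix, steer the deletions to $S$, delete $y,y'$ in either order, steer to $T$, delete $x,x'$ in either order, and finish. Holding everything else fixed gives four rankings in $\Sigma$. Give weight $+1$ to the two that use the orders $(yy',xx')$ and $(y'y,x'x)$, and weight $-1$ to the other two.

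Among these four rankings, the top of a menu $A$ depends on the first swap only if $\{y,y'\}\subseteq A\subseteq S$. It depends on the second only if $\{x,x'\}\subseteq A\subseteq T$. The two conditions are incompatible because $y\notin T$. An event that does not depend on both swaps has total weight zero. So adding the weights to $\nu$ changes neither its total mass nor $\sum_\sigma\nu(\sigma)p_\sigma$. It changes $\Gamma_{S',T'}$ only if one of $S',T'$ satisfies the first condition and the other satisfies the second. Since $T'\subseteq S'$ and $y\notin T$, this forces $S'\subseteq S$ and $T'\subseteq T$. The change in $\Gamma_{S,T}$ itself is exactly $(e_y-e_{y'})(e_x-e_{x'})^{\top}$.

We can therefore make the matrices non-negative one at a time, in order of decreasing $|S|+|T|$, without disturbing those already treated.

\medskip\noindent\emph{Step 3: arbitrary nested events.}
We have $E(y,S;x,T)=\{\sigma\in\Sigma:\sigma(\overline S)=y,\ \sigma(\overline T)=x\}$ and $\overline T\subseteq\overline S$. If this event is non-empty, then $y\in c(\overline S)$ and $x\in c(\overline T)$, and $y\notin\overline T$ because $y\ne x$. Its mass is thus an entry of $\Gamma_{\overline S,\overline T}$.
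\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $p$ be regular and tie-free. Let $\mathcal K\subseteq\mathcal P$ be the set of arrays $\sum_\eps\mu(\eps)p_{\sigma_\eps}$, where $\mu$ is admissible and supported on some $\Omega_N$. This set is non-empty and convex. Each of its members is a GSM. To see this, apply Lemma \ref{lem:pop} with $s=1/2$. The noise never reverses a comparison between distinct integers, so $\nabla W_A(0)=\sum_\eps\mu(\eps)p_{\sigma_\eps}(A)$.

We claim that $\mathcal R$ lies in the topological closure of $\mathcal K$. If not, there are $r\in\mathcal R$ and an affine function $L$ on $\mathcal P$ with $L\ge0$ on $\mathcal K$ and $L(r)<0$. The function $\ell(\sigma)=L(p_\sigma)$ satisfies the hypothesis of Lemma \ref{lem:ramsey}. So $\ell=\sum_E\lambda_E\one_E$, where $E$ ranges over nested events and $\lambda_E\ge0$. With $\nu$ as in Lemma \ref{lem:couple},
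\[
L(r)=\sum_\sigma\nu(\sigma)\ell(\sigma)=\sum_E\lambda_E\,\nu(E)\ge0,
\]
a contradiction.

Next, $p$ is an interior point of $\mathcal R$ relative to $\mathcal P$. Indeed, every $r\in\mathcal P$ close to $p$ is non-negative. Take $x\in A\subseteq B$. If $x\notin c(A)$, then $r(x,A)=r(x,B)=0$ by \eqref{eq:alpha}. If $c(B)\subseteq A$, then $\overline A=\overline B$ by Lemma \ref{lem:closure}, so $r(A)=r(B)$. In the remaining case $p(x,A)>p(x,B)$, and this inequality persists near $p$.

A convex set and its closure have the same relative interior \citep[Theorem 6.3]{rockafellar}. The closure of $\mathcal K$ contains a neighborhood of $p$ in $\mathcal P$, so $p\in\mathcal K$.
\end{proof}

\subsection{The characterization of regularity}

\begin{theorem}\label{thm:char}
Let $p$ be a stochastic choice function.
\begin{enumerate}
\item $p$ is strictly regular if and only if it is a strict GSM.
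\item $p$ is regular if and only if it is a limit of GSMs. These can be chosen to be strict or, alternatively, to have the same support as $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both ``if'' parts follow from \eqref{eq:regv}.

Let $p$ be strictly regular, and hence positive. For small $\eta>0$, the array $p'=(p-\eta U)/(1-\eta)$ is a strictly regular stochastic choice function. By Theorem \ref{thm:exist} it is a GSM, say with value functions $(W'_A)$. The functions
\[
W_A(v)=(1-\eta)W'_A(v)+\eta\log\sum_{x\in A}\exp(v_x)
\]
satisfy the strict version of Lemma \ref{lem:dual}, and $\nabla W_A(0)=p(A)$. This proves (1).

Let $p$ be regular and $0<\eta<1$. Then $(1-\eta)p+\eta U$ is strictly regular, so it is a strict GSM. To preserve the support instead, let $r\in\mathcal R$ be the average of the $p_\sigma$ over $\Sigma$. Suppose that $A\subseteq B$, $x\in c(A)$, and $c(B)\not\subseteq A$, so that $B\not\subseteq\overline A$. Steering the deletions to $\overline A$ and then deleting $x$ gives $\sigma\in\Sigma$ with $\sigma(A)=x\ne\sigma(B)$. Hence $r(x,A)>r(x,B)$. It follows that $(1-\eta)p+\eta r$ is regular and tie-free with support $c$, so it is a GSM. Let $\eta\to0$ in either construction.
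\end{proof}

The General Luce Models studied by \citet{caliari} have the form $p(x,A)=u(x)/\sum_{y\in c(A)}u(y)$ for $x\in c(A)$, with $u>0$. A regular model of this form fails to be tie-free only if two different sets $c(A)$ and $c(B)$ have the same total weight. Theorem \ref{thm:exist} therefore gives the following, whose hypothesis holds for almost every $u$.

\begin{corollary}\label{cor:glm}
Suppose that distinct subsets of $X$ have distinct total weights under $u$. For any first-stage correspondence $c$, the General Luce Model $(c,u)$ is regular if and only if it is a GSM.
\end{corollary}

\subsection{The role of ties}

Equal weights are not covered by Corollary \ref{cor:glm}, and the conclusion can fail for them.

\begin{example}\label{ex}
Let $X=\{x,y,z,1,2,3,o\}$. In a menu $A$, all the numerals in $I=A\cap\{1,2,3\}$ are selected. They determine which of the available letters $x,y,z$ are selected:
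\begin{center}
\begin{tabular}{l|l}
$I$ & selected letters\\\hline
$\emptyset$ & all\\
$\{1\}$ & all, except that $y$ is dropped when $x$ is available\\
$\{2\}$ or $\{3\}$ & all, except that $z$ is dropped when $x$ is available\\
$\{1,2\}$ or $\{2,3\}$ & the first available in the order $x,y,z$\\
$\{1,3\}$ & the first available in the order $x,z,y$\\
$\{1,2,3\}$ & none
\end{tabular}
\end{center}
The default $o$ is selected if it is available and fewer than three other alternatives are selected. The selected set $c(A)$ is non-empty, and $p(A)$ is uniform on it.
\end{example}

\begin{theorem}\label{thm:ties}
The stochastic choice function in Example \ref{ex} is regular but is not a GSM.
\end{theorem}

\begin{proof}
By the table, a dropped letter stays dropped when letters or numerals are added. Let $k(A)\le3$ be the number of selected alternatives other than $o$. Adding a letter never lowers $k$. Neither does adding a numeral, which is itself selected and lowers the number of selected letters by at most one. So $o$ also stays dropped once dropped, and $|c(A)|=\min\{3,\,k(A)+\one\{o\in A\}\}$ is non-decreasing in $A$. Hence $p$ is regular.

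Suppose that $V$ represents $p$ and satisfies gross substitutes. Write $w(A)=V(p(A))$. For $t\in\{y,z\}$ and $I\subseteq\{1,2,3\}$, let $B(t,I)=\{x,t,o\}\cup I$. By Lemma \ref{lem:tax}, the value of having $x$ in this menu is
\[
m(t,I):=w\big(B(t,I)\big)-w\big(B(t,I)\setminus\{x\}\big)=\int_0^\infty q_x\big(-se_x,B(t,I)\big)\,ds.
\]
Call $(t,I)$ \emph{exclusive} if $|I|=2$, or if it is one of $(y,\{1\})$, $(z,\{2\})$, $(z,\{3\})$. In these cases, removing $x$ from $B(t,I)$ moves probability $1/3$ from $x$ to $t$, which had probability zero, and changes nothing else. As $s$ goes from $0$ to $\infty$, the demand for each alternative other than $x$ and $t$ is monotone with equal endpoints, so it is constant. Thus
\[
q_x\big(-se_x,B(t,I)\big)+q_t\big(-se_x,B(t,I)\big)=1/3\qquad\text{for all }s\ge0.
\]
Suppose that $I\subsetneq J$ and that both $(t,I)$ and $(t,J)$ are exclusive. By \eqref{eq:regv}, passing from $I$ to $J$ weakly lowers both terms. Their sum is unchanged, so each is unchanged, and $m(t,I)=m(t,J)$. Omitting braces,
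\begin{gather*}
m(y,12)=m(y,1)=m(y,13),\\
m(z,12)=m(z,2)=m(z,23)=m(z,3)=m(z,13).
\end{gather*}
For $I=\{1,2\}$, the same lottery is chosen from $B(y,I)$ and $B(z,I)$, so these menus have equal value. Since maximizers are unique,
\[
w(\{y,o\}\cup I)=w(\{y,z,o\}\cup I)>w(\{z,o\}\cup I).
\]
Hence $m(y,12)<m(z,12)$. For $I=\{1,3\}$ the roles of $y$ and $z$ are reversed, so $m(y,13)>m(z,13)$. This contradicts the equalities above.
\end{proof}

\section{Application: welfare and choice overload}

\subsection{Choices and the value of menus}

A perturbed utility assigns to each menu the value $w(A)=W_A(0)$, measured in the same units as prices. In the spirit of \citet{ahn}, who link preferences over menus to random choice from them, we ask which pairs $(p,w)$ can come from one utility. Say that $w$ has \emph{strictly diminishing returns} if
\[
w(A\cup\{y\})-w(A)>w(B\cup\{y\})-w(B)
\]
for all menus $A\subsetneq B$ and all $y\notin B$.

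\begin{theorem}\label{thm:welfare}
A pair $(p,w)$ is generated by a perturbed utility satisfying strict gross substitutes if and only if $p$ is strictly regular and $w$ is strictly increasing in set inclusion with strictly diminishing returns.
\end{theorem}

\begin{proof}
For necessity, $p$ is strictly regular by Theorem \ref{thm:char}. For $y\notin A$, Lemma \ref{lem:tax} gives
\[
w(A\cup\{y\})-w(A)=\int_0^\infty q_y(-se_y,A\cup\{y\})\,ds.
\]
The integrand is positive, because it is non-negative and strictly decreasing in the subsidy of any element of $A$. By the strict version of \eqref{eq:regv}, it strictly decreases as $A$ grows.

For sufficiency, let $\mathcal G$ be the set of pairs generated by such utilities. It is convex by Lemma \ref{lem:dual}. The pairs that satisfy the stated conditions form an open subset of the affine space in which each $p(A)$ vanishes outside $A$ and sums to one. As in Theorem \ref{thm:exist}, it is enough to show that every such pair $(p,w)$ lies in the closure of $\mathcal G$.

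We first match the values. Choose $h>w(X)$. Set $w(\emptyset)=l$, with $l$ so low that monotonicity and diminishing returns extend to the empty set. Let $F(A)=(h-w(A))/(h-l)$, so that $F(\emptyset)=1$. By M\"obius inversion, there is a signed population $\mu$ on $\{l,h\}^X$ with
\[
\mu\{\eps:\eps_z=l\text{ for all }z\in A\}=F(A)\qquad\text{for all }A\subseteq X.
\]
On $\{l,h\}^X$, a non-empty test set fixes $(\eps_x,\eps_y)$ and requires $\eps=l$ on some $A\subseteq X\setminus\{x,y\}$. For $(\eps_x,\eps_y)=(l,l)$, $(h,l)$, and $(h,h)$, its mass is, respectively,
\begin{gather*}
F(A\cup\{x,y\}),\qquad F(A\cup\{y\})-F(A\cup\{x,y\}),\\
F(A)-F(A\cup\{x\})-F(A\cup\{y\})+F(A\cup\{x,y\}).
\end{gather*}
These are non-negative by the choice of $h$, by monotonicity, and by diminishing returns. The case $(l,h)$ is symmetric. So $\mu$ is admissible, and
\[
\sum_\eps\mu(\eps)\max_{x\in A}\eps_x=h-(h-l)F(A)=w(A).
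\]
Lemma \ref{lem:pop} with small $s$ now gives value functions $(W''_A)$ with $W''_A(0)$ arbitrarily close to $w(A)$ for all $A$.

By Theorem \ref{thm:char}, there are also strict value functions $(W'_A)$ with $\nabla W'_A(0)=p(A)$. For $0<\eta<1$, let
\[
W^\eta_A(v)=(1-\eta)\,\eta\,W'_A(v/\eta)+W''_A(\eta v).
\]
This is a convex combination, with weights $1-\eta$ and $\eta$, of rescalings of $W'$ and $W''$. It therefore generates a pair in $\mathcal G$. As $\eta\to0$, we have $\nabla W^\eta_A(0)\to p(A)$ and $W^\eta_A(0)\to W''_A(0)$. Hence $(p,w)$ is in the closure of $\mathcal G$.
\end{proof}

\subsection{What regularity reveals about overload}

No condition in Theorem \ref{thm:welfare} links $p$ to $w$. To see what this means for choice overload, suppose that each listed alternative costs the decision-maker $\kappa>0$ in attention. The cost does not affect her choice from a given menu, and her net welfare is $w(A)-\kappa|A|$.

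\begin{corollary}\label{cor:overload}
For every strictly regular $p$, every $\kappa>0$, and every menu $A^*$, there is a strict gross substitutes representation of $p$ under which $A^*$ uniquely maximizes net welfare.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:welfare} to $w(A)=2\kappa|A\cap A^*|+\delta\sqrt{|A|}$ with $0<\delta<\kappa$.
\end{proof}

So the same regular choices can come from a decision-maker who is best off with the full menu, and from one who is best off with a single alternative. Conversely, by Proposition \ref{prop:any}, positive choices that violate regularity can come from a decision-maker who bears no attention cost and never loses from a larger menu. Within perturbed utility, a violation shows that two alternatives are complements at some prices. By Theorem \ref{thm:char}, it is the only evidence of complementarity in menu data that survives small perturbations of the probabilities. Inferring a welfare loss needs more structure, such as the alignment of utility with first-stage choices assumed by \citet{caliari}.

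\section{Concluding remarks on regularity and cardinal information}

Regularity is an ordinal comparison of probabilities across menus, while gross substitutes is a cardinal condition on responses to prices. Our results show that the two place the same restrictions on menu choices, except at ties. At a tie, the willingness to pay for an alternative may be forced to agree across menus, and Theorem \ref{thm:ties} shows that such equalities can be inconsistent.

Two questions remain open. We do not characterize which regular functions with ties are exactly GSMs. Also, for rational tie-free data, a representation can be found by solving linear programs over the grids $\Omega_N$ for increasing $N$, but our proof gives no useful bound on $N$. The required range of utilities would measure how much it takes to reconcile given choices with substitutes.

\appendix

\section{Further results}\label{app:further}

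\subsection{Binary choices}

Let $b(x,y)=1-b(y,x)\in[0,1]$ be the probability of choosing $x$ from $\{x,y\}$. The \emph{triangle inequalities} require $b(x,y)+b(y,z)+b(z,x)\ge1$ for all distinct $x,y,z$. \citet{sprumont} proves that every $b$ satisfying them is the restriction to binary menus of a regular stochastic choice function. This gives the inequalities a utility representation.

\begin{corollary}
Binary choice probabilities come from a strict GSM if and only if they are positive and satisfy the triangle inequalities strictly.
\end{corollary}

\begin{proof}
A strict GSM is positive and strictly regular. So the three binary probabilities exceed those of $x$, $y$, and $z$ in $\{x,y,z\}$, which sum to one. Conversely, for small $\eta>0$ we can write $b=(1-\eta)b'+\eta/2$, where $b'$ is a system of binary probabilities satisfying the triangle inequalities. Extend $b'$ to a regular $p'$. Then $(1-\eta)p'+\eta U$ is strictly regular and extends $b$, and Theorem \ref{thm:char} applies.
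\end{proof}

\subsection{Divisible contracts}

Let $Y$ be a finite non-empty set of contracts. For $A\subseteq Y$, let $d(A)\in\R^Y_+$ be the bundle chosen when only the contracts in $A$ are available, so that $d(x,A)=0$ for $x\notin A$. Call $d$ \emph{strictly substitutable} if, whenever $A\subsetneq B$, we have $d(x,A)>d(x,B)$ for all $x\in A$, and $\|d(A)\|_1<\|d(B)\|_1$.

\begin{corollary}
If $d$ is strictly substitutable, then for all large $M$ there is a continuous, strictly concave valuation $f$ on $\{z\in\R_+^Y:\|z\|_1\le M\}$ with two properties. First, $d(A)$ maximizes $f$ among the bundles supported on $A$. Second, under quasi-linear utility, raising the price of one contract raises the demand for every other contract and lowers total demand.
\end{corollary}

\begin{proof}
Add a default $o$. For $x\in A\subseteq Y$, set $p(x,A)=1/|A|$ and $p(x,A\cup\{o\})=d(x,A)/M$, and give the remaining probability to $o$. For large $M$, this defines a strictly regular function on $Y\cup\{o\}$. Let $V$ be a strict gross substitutes representation, and put $f(z)=MV(z/M,\,1-\|z\|_1/M)$. The demand for $x$ at prices $\pi$ is $Mq_x((-\pi,0),Y\cup\{o\})$, and total demand is $M(1-q_o)$. Both properties follow.
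\end{proof}

Let $C$ be a choice rule over indivisible contracts that satisfies property $\alpha$ and the law of aggregate demand, meaning that $|C(A)|$ is non-decreasing in $A$. For every $\eta>0$, the rule $d(A)=\one_{C(A)}+\eta\one_A/\sqrt{|A|}$, with $d(\emptyset)=0$, is strictly substitutable. Thus every such $C$, including the counterexample of \citet{yokote}, is a limit of gross substitutes demands for divisible contracts.

\section{Omitted Proofs}\label{app:omitted}

\subsection{Proof of Lemma \ref{lem:dual}}

For necessity, (W1) holds because lotteries sum to one and $V$ is bounded. Condition (W2) is Lemma \ref{lem:tax}, and (W3) follows from $\nabla W_A=q(\cdot,A)$.

For sufficiency, we first show that $W_X$ is convex. Convolution with a smooth, compactly supported probability density preserves (W3) and the identity in (W1). The Hessian $G$ of the smoothed function therefore has non-positive off-diagonal entries and zero row sums. Hence, for every $\zeta\in\R^X$,
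\[
\zeta^\top G\zeta=-\tfrac12\sum_{x\ne y}G_{xy}(\zeta_x-\zeta_y)^2\ge0.
\]
So $W_X$ is a pointwise limit of convex functions.

Define $V(q)=\inf_v\{W_X(v)-v\cdot q\}$ for $q\in\R^X$. Since $W_X(v)-\max_xv_x$ is bounded, $V$ is finite on $\Delta(X)$ and equals $-\infty$ elsewhere. It is concave and upper semicontinuous, so it is continuous on the simplex \citep[Theorem 10.2]{rockafellar}. By Fenchel duality, $W_X(v)=\max_{q\in\Delta(X)}\{V(q)+v\cdot q\}$. By (W2) and the first limit in Lemma \ref{lem:tax},
\[
W_A(v)=\max_{q\in\Delta(A)}\{V(q)+v\cdot q\}\qquad\text{for every menu }A.
\]
Every maximizer is a subgradient of the differentiable function $W_A$, so the maximizer is unique.

Finally, suppose that $V$ is not strictly concave. Then it is affine on a non-degenerate segment. Let $q$ be the midpoint and $A$ the support of $q$. The segment lies in $\Delta(A)$, and $q$ is in the relative interior of $\Delta(A)$. So the restriction of $V$ to $\Delta(A)$ has a supergradient $-v$ at $q$. The function $q'\mapsto V(q')+v\cdot q'$ is maximized over $\Delta(A)$ at $q$. Being affine on the segment, it is constant there, which contradicts uniqueness. Thus $V$ is a perturbed utility, and (W3) says that it satisfies (strict) gross substitutes. \qed

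\end{document}
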